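# Four heads are better than three: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salo proved that on some finitely generated, recursively presented group containing $\mathbb Z$, group-walking automata with four heads define more subshifts than those with three. We give a short proof of a more general statement. If $K$ is any finitely generated, recursively presented torsion group with undecidable word problem, then four heads can check that a configuration on $K\times\mathbb Z$ contains at most one $1$, and three heads cannot. We also write down such a group $K$.

## 1. Introduction

Let $\mathcal S(G,k)$ be the class of subshifts on a finitely generated group $G$ that are defined by group-walking automata with $k$ heads (see Section 2). Salo and Törmä [8] showed that this hierarchy collapses to its fourth level when $G$ contains $\mathbb Z$. They conjectured that the fourth head is sometimes needed, and Salo [6] proved this.

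**Theorem 1 (Salo).** *There is a finitely generated, recursively presented group $G$ containing a copy of $\mathbb Z$ such that $\mathcal S(G,3)\subsetneq\mathcal S(G,4)$.*

The proof in [6] is the only earlier one that I know. It has three stages.

1. A diagonalization produces an *impredictable* recursively enumerable (r.e.) set. This is a quantitative strengthening of undecidability.
2. The set is encoded in a torsion group of finite-state machines. Reductions in both directions, with control of their rates, transfer impredictability to the word problem. Element orders are bounded using Ivanov's theorem on Burnside groups or an estimate for the Grigorchuk group.
3. A subshift of periodic configurations is built from the witness of impredictability. The separation then rests on two results from [8]: a quantitative bound on three-headed runs, and a general simulation theorem for four heads.

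### What is new

We show that plain undecidability suffices, and that the separating subshift can be the *sunny-side-up* subshift
$$X_{\le1}=\{x\in\{0,1\}^G : x_g=1\text{ for at most one }g\in G\}.$$

**Theorem 2.** *Let $K$ be a finitely generated, recursively presented torsion group, and let $G=K\times\mathbb Z$. Then $X_{\le1}\in\mathcal S(G,4)$. Moreover, $X_{\le1}\in\mathcal S(G,3)$ if and only if $K$ has decidable word problem.*

The new part is the "only if". Together with the collapse result of [8], it confirms for these groups Salo's conjecture that an undecidable word problem forces the hierarchy to have height exactly four [6, Conjecture 1].

The simplification comes from running the automaton on sparse configurations instead of periodic ones. In [6], the bound on the distance between three heads in the $K$-direction grows with the period, and impredictability is needed to outrun it. On sparse configurations the bound is a constant. A Turing machine can therefore simulate the automaton from one finite piece of the multiplication table of $K$. This removes the diagonal construction, the rates of reductions, and all estimates on element orders. The auxiliary results of [6] on impredictable sets and Turing degrees are neither used nor reproved.

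### External results and credit

Beyond basic computability theory, we use two textbook facts.

* **(G)** There is an infinite, finitely generated torsion group with decidable word problem, for example the Grigorchuk group [2], [3, Chapter VIII].
* **(M)** Every computable infinite word over a finite alphabet is output, letter by letter, by some counter machine [4]. Such a machine has a finite control and finitely many counters, initially zero, which it can increment, decrement and test for zero.

Everything else is proved below, but several ideas are borrowed. Trapping automata by periodicity and torsion comes from [8]. Arithmetic by heads moving at different speeds comes from [7, 8], and the four-head upper bound is already noted in [6, §1.3]. The compactness step in Proposition 5 is the argument of Aubrun, Barbieri and Sablik [1, §2.2] that $X_{\le1}$ is not effectively closed on a recursively presented group with undecidable word problem. The commutators in Lemma 7 are adapted from [6]. Groups with the properties in that lemma were constructed earlier by Myasnikov and Osin [5], by a different method.

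## 2. The model

Let $G$ be an infinite finitely generated group with a left-invariant word metric. We call its elements *cells*. An automaton has $k$ distinguishable heads, each with finitely many states. An *arrangement* gives each head a cell and a state, and $G$ acts on arrangements by left translation.

The automaton has a *radius* $r\ge1$. On a configuration $x$, a head *sees* the symbols within distance $r$ of it, and the heads within that distance, with their states and relative positions. At each time step, every head changes its state and moves by right multiplication by an element of length at most $r$. Both choices depend only on what it sees. This rule also makes sense when some heads are removed.

Finitely many arrangements, together with all their translates, are declared *initial*. The *rejecting* arrangements are specified in the same way. A *rejecting run* is a finite run from an initial arrangement to a rejecting one. The automaton *defines* the subshift of all configurations that have no rejecting run. By enlarging $r$, we may assume that all heads see each other in every rejecting arrangement.

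This is the model of [6, 8], where the rule is written as a cellular automaton that preserves $x$ and neither creates nor destroys heads. Indeed, if that cellular automaton has radius $\rho$, a head moves at most $\rho$ per step, and its update is determined by the ball of radius $2\rho$ around it. Conversely, every rule as above is such a cellular automaton. The finite clopen sets used there for starting and rejecting are exactly the finite sets of arrangements with all heads present.

We have $\mathcal S(G,3)\subseteq\mathcal S(G,4)$, since a fourth head can sit on the first and copy its moves.

**Notation.** In Sections 3 and 4, $K$ is as in Theorem 2, with identity $e$ and finite symmetric generating set $S$. We write $G=K\times\langle t\rangle$, with generators $S\cup\{t,t^{-1}\}$, and regard $K$ as a subgroup of $G$. The cell $kt^n$ has *$K$-coordinate* $k$ and *height* $n$. The *horizontal distance* between two cells is the word distance between their $K$-coordinates. It is at most their distance in $G$.

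## 3. Three heads

Fix a three-headed automaton of radius $r$. For $P\subseteq K$, let $x_P\in\{0,1\}^G$ be the indicator function of $P$. Call $P$ *$L$-sparse* if distinct points of $P$ are at distance greater than $L$. All distances and displacements in the next two proofs are horizontal.

**Lemma 3 (two heads are trapped).** *There are constants $L$ and $D$ with the following property. Let $P$ be $L$-sparse, and run one or two of the heads on $x_P$, from any arrangement, with the other heads removed. Then each head stays forever within horizontal distance $D$ of its starting cell.*

*Proof.* We treat $j=1$ head and then $j=2$ heads by the same argument. For $j=2$, let $L_1,D_1$ be the constants already found for one head, and take $L\ge L_1$. Call a time a *meeting* if all $j$ heads see each other. For $j=1$, every time is a meeting.

*Step 1. There is a constant $C$ such that, over any time interval with no meeting in its interior, each head is displaced by at most $C$.*

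For $j=1$, take $C=r$. For $j=2$, each head behaves as if it were alone after the first step of the interval, so take $C=r+D_1$.

*Step 2. There is a constant $E$ such that, in any run on $x_\varnothing$ that starts with a meeting, each head stays within $E$ of its starting cell.*

Up to translation there are finitely many such runs, so it suffices to show that each is horizontally bounded. If the run has a last meeting, this follows from Step 1. Otherwise there are meetings $\sigma<\tau$ whose arrangements differ by translation by some $g\in G$. Since $x_\varnothing$ is translation invariant, the arrangement at time $i+m(\tau-\sigma)$ is the $g^m$-translate of the arrangement at time $i$, for all $i\ge\sigma$ and $m\ge0$. The $K$-coordinate of $g$ has finite order, so the heads visit only finitely many $K$-coordinates.

*Step 3. Runs on $x_P$.*

Choose $L\ge C+2(E+2r)$. Call a meeting *remote* if every head is more than $E+r$ from every point of $P$. By Step 2, the run on $x_\varnothing$ from such an arrangement never brings a cell of $P$ into view. It is therefore also the run on $x_P$. So from a remote meeting onward, each head stays within $E$ of its position at that meeting.

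At any other meeting, all $j$ heads are within $E+2r$ of a single point of $P$. By Step 1, the points belonging to two consecutive such meetings are at distance at most $C+2(E+2r)\le L$, so they are equal.

Now consider the part of the run up to its first remote meeting, or the whole run if there is none. All earlier meetings take place within $E+2r$ of one point. Cut any initial segment of this part at its first and last non-remote meetings, if it has any. By Step 1, each head is displaced over the segment by at most $C+2(E+2r)+C$. Adding $E$ for the rest of the run gives $D=2C+3E+4r$. ∎

Put $R=4D+2r$. Call a run *narrow* if, at all its times, the three heads are pairwise within horizontal distance $R$.

**Lemma 4.** *If $P$ is $L$-sparse, every rejecting run on $x_P$ is narrow.*

*Proof.* Suppose that at some time one head is more than $2D+r$ from both others. From that time, run this head alone, and separately run the other two as a pair. By Lemma 3, the lone head stays more than $r$ from both others forever. The two separate runs therefore make up the actual run, which can never reach a rejecting arrangement.

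So at each time of a rejecting run, every head is within $2D+r$ of another head. As there are only three heads, any two are within $2(2D+r)=R$. ∎

**Proposition 5.** *If the automaton defines $X_{\le1}$, then $K$ has decidable word problem.*

*Proof.* Write $\bar u\in K$ for the value of a word $u\in S^*$. Since $K$ is recursively presented, the relation $\bar u=\bar v$ is r.e. It remains to show that $\{w:\bar w\ne e\}$ is r.e.

For $P\subseteq K$, define $c_P\colon S^*\to\{0,1\}$ by $c_P(u)=x_P(\bar u)$. We first observe that a single Turing machine with oracle $c_P$ can simulate narrow runs on $x_P$.

The machine stores the states and heights of the heads. It stores their $K$-coordinates as $\bar uo_1,\bar uo_2,\bar uo_3$, where $u$ is a word, $o_1=e$, and the *offsets* $o_i\in K$ have length at most $R$. One step requires the following data.

* The relative positions of the heads, which are given by the heights and the products $o_i^{-1}o_j$. With the states, they also determine whether the arrangement is initial or rejecting.
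* The symbols in cells $\bar uo_ikt^n$ with $|k|\le r$. Such a symbol is $0$ if $n\neq0$, and otherwise is $c_P(uv)$, where $v$ is a word for $o_ik$.
* The new offsets. If head $i$ moves by $k_it^{n_i}$, its new offset is $k_1^{-1}o_ik_i$, and a word for $k_1$ is appended to $u$.

The simulation is abandoned if the run ceases to be narrow. Only finitely many products in $K$ occur in this description. We build them into the machine as a finite table, with one fixed word for each value.

Now let $M$ be the machine that, given an arbitrary oracle $c\colon S^*\to\{0,1\}$, runs the following searches in parallel and halts when one succeeds.

1. Search for words $u,v$ with $\bar u=\bar v$ and $c(u)\ne c(v)$.
2. Search for words $u,v$ with $c(u)=c(uv)=1$, where $v$ ranges over a fixed finite list of words for the nontrivial elements of length at most $L$.
3. Search for a narrow rejecting run, by dovetailing the simulation over all initial arrangements that can be stored as above.

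Search 1 succeeds exactly when $c$ is not of the form $c_P$. Suppose that $c=c_P$. If $|P|\le1$, no search succeeds. If $P$ is not $L$-sparse, search 2 succeeds. If $P$ is $L$-sparse and $|P|\ge2$, then $x_P$ has a rejecting run, so search 3 succeeds by Lemma 4. Thus $M$ runs forever exactly on the oracles $c_P$ with $|P|\le1$. Writing $\varepsilon$ for the empty word, we get
$$\bar w\ne e\iff M\text{ halts on every oracle }c\text{ with }c(\varepsilon)=c(w)=1.$$

These oracles form a compact set, and a halting computation reads only finitely many oracle values. So the right-hand side holds if and only if, for some $m$, the machine halts within $m$ steps on all of them. For given $w$ and $m$ this is decidable, by trying all possible oracle answers. Hence $\{w:\bar w\neq e\}$ is r.e. ∎

## 4. Four heads

**Proposition 6.** *We have $X_{\le1}\in\mathcal S(G,4)$. If $K$ has decidable word problem, then $X_{\le1}\in\mathcal S(G,3)$.*

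*Proof.* Three heads, the *anchor*, the *runner* and the *pointer*, will explore $G$. They hold a number $n\ge1$ when the anchor is at a cell $g$ and the other two are at $gt^n$. The runner carries a finite control and passes instructions to heads in its cell. "Up" and "down" mean multiplication by $t$ and $t^{-1}$. The heads can perform three operations.

* *Move by a generator $s$ of $G$, keeping $n$.* The pointer steps to $gt^ns=gst^n$ and waits. The runner walks down to the anchor, both step to $gs$, and the runner walks up to the pointer.
* *Test whether a fixed prime $p$ divides $n$.* The runner walks down to the anchor, counting its steps modulo $p$, and returns to the pointer.
* *Replace $n$ by $an/b$, for fixed positive integers $a,b$, provided $b\mid an$.* The runner and pointer set off downward together, and each turns back on reaching the anchor. The runner takes $1$ time step per cell going down and $b+1$ going up. The pointer takes $a+1$ going down and $1$ going up. On the way up they enter $gt^j$ at times
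$$n+(b+1)j\qquad\text{and}\qquad(a+1)n+j,$$
which are equal exactly when $j=an/b$. They stop when both have just entered the same cell going up, which they can tell from each other's states.

Store counters $c_1,\dots,c_\ell$ as $n=p_1^{c_1}\cdots p_\ell^{c_\ell}$, with distinct primes $p_i$. Starting from $n=1$, the last two operations simulate any counter machine. By (M), the anchor can therefore follow any computable infinite word in the generators of $G$. Let it follow
$$w_1w_1^{-1}w_2w_2^{-1}\cdots,$$
where $w_1,w_2,\dots$ is a computable list of all finite words. It then visits every cell and returns to its starting cell infinitely often.

The fourth head, the *marker*, stays in that starting cell. After each move of the anchor, the runner inspects the anchor's cell. If it finds a $1$ and no marker, it sets a permanent flag. If it finds a $1$ and the marker while the flag is set, it fetches the pointer, and the four heads reject together in that cell.

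The run started at $g$ thus rejects exactly when $x_g=1$ and $x$ has a $1$ in another cell. So the automaton defines $X_{\le1}$.

If $K$ has decidable word problem, the counter machine can itself announce which moves return the anchor to its starting cell. The marker is then unnecessary. ∎

Propositions 5 and 6 prove Theorem 2.

## 5. The group

**Lemma 7.** *There is a finitely generated, recursively presented torsion group with undecidable word problem.*

*Proof.* Let $\Gamma$ be a group as in (G). Its word length $|\cdot|$, taken with respect to a finite symmetric generating set, is computable. Let $A$ be an undecidable r.e. set of positive integers. Let $N$ be the kernel of the retraction $\Gamma*\langle a\rangle\to\Gamma$ that kills the new free generator $a$. Define $K$ as the quotient of $\Gamma*\langle a\rangle$ by the relations
$$u^6=e\quad(u\in N),\qquad\qquad[a,hah^{-1}]=e\quad(h\in\Gamma,\ |h|\in A).$$
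These relations and those of $\Gamma$ form an r.e. set, so $K$ is finitely generated and recursively presented. Every element of $\Gamma*\langle a\rangle$ has a positive power in $N$, so $K$ is torsion.

We claim that for $g\in\Gamma\setminus\{e\}$,
$$[a,gag^{-1}]=e\text{ in }K\iff|g|\in A.\tag{$*$}$$
The implication from right to left is a defining relation. Suppose that $|g|\notin A$. Let $\Gamma$ act on $\Gamma\times\{1,2,3\}$ by left multiplication in the first coordinate. Let $a$ act by the two swaps
$$(e,1)\leftrightarrow(e,2),\qquad(g,2)\leftrightarrow(g,3),$$
fixing all other points.

This action satisfies both families of relations. Each $u\in N$ preserves every fibre $\{h\}\times\{1,2,3\}$, so $u^6$ acts trivially. If $|h|\in A$, then $h\notin\{e,g,g^{-1}\}$, so $\{h,hg\}$ and $\{e,g\}$ are disjoint. Then $hah^{-1}$ and $a$ have disjoint supports and commute.

So $K$ acts. On the fibre over $g$, the elements $a$ and $gag^{-1}$ act as the transpositions $(2\,3)$ and $(1\,2)$, which do not commute. This proves $(*)$.

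Since $\Gamma$ is infinite, from any $n\ge1$ we can compute an element of length $n$. By $(*)$, a solution to the word problem of $K$ would decide $A$. ∎

**Proof of Theorem 1.** Take $K$ from Lemma 7. The group $G=K\times\mathbb Z$ is finitely generated, is recursively presented, and contains $\mathbb Z$. By Theorem 2, $X_{\le1}\in\mathcal S(G,4)\setminus\mathcal S(G,3)$. Hence $\mathcal S(G,3)\subsetneq\mathcal S(G,4)$. ∎

## References

1. N. Aubrun, S. Barbieri and M. Sablik, *A notion of effectiveness for subshifts on finitely generated groups*, Theoret. Comput. Sci. 661 (2017), 35–55. arXiv:1412.2582.
2. R. I. Grigorchuk, *On Burnside's problem on periodic groups*, Funct. Anal. Appl. 14 (1980), 41–43.
3. P. de la Harpe, *Topics in Geometric Group Theory*, University of Chicago Press, 2000.
4. M. L. Minsky, *Computation: Finite and Infinite Machines*, Prentice-Hall, 1967, Chapters 11 and 14.
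5. A. Myasnikov and D. Osin, *Algorithmically finite groups*, J. Pure Appl. Algebra 215 (2011), 2789–2796. arXiv:1012.1653.
6. V. Salo, *Four heads are better than three*, AUTOMATA 2020, Lecture Notes in Comput. Sci. 12286, Springer, 2020, 111–125. arXiv:2003.05706.
7. V. Salo and I. Törmä, *Plane-walking automata*, AUTOMATA 2014, Lecture Notes in Comput. Sci. 8996, Springer, 2015. arXiv:1408.6701.
8. V. Salo and I. Törmä, *Independent finite automata on Cayley graphs*, Natural Computing 16 (2017), 411–426.
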